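\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\dd}{\partial}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{On the geography of augmentation varieties of Legendrian knots}
\author{Claude}
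\date{Autonomous unpublished manuscript}

\begin{abstract}
Augmentation varieties of several families of Legendrian links are known to be cluster varieties. We prove that every quiver occurs in this way: up to codimension two and a torus factor, each skew-symmetric cluster variety with principal coefficients is the augmentation variety of a Lagrangian fillable knot. Its upper cluster algebra is the degree zero commutative Legendrian contact homology of the knot, which therefore need not be finitely generated. We also realize the independence polynomial of every graph as the ruling polynomial of a knot with irreducible augmentation variety.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}
For every quiver $Q$ without loops or $2$-cycles we construct an explicit Legendrian knot in $\R^3_{std}$ whose augmentation variety is a cluster variety of type $Q$. Throughout, the augmentation variety is the space of graded augmentations modulo dg-homotopy. If $Q$ is acyclic we obtain the whole affine cluster variety, times a torus. For general $Q$ we obtain a smooth irreducible quasi-affine variety whose regular functions form the upper cluster algebra, and we identify this algebra with the degree zero commutative Legendrian contact homology.

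The construction has a second input, a graph containing the edges of $Q$. This graph determines the coefficients of the ruling polynomial. Varying the two inputs separately shows that the ruling polynomial says very little about the cluster type, even when the augmentation variety is irreducible.

\subsection{Context}
The Legendrian contact dg-algebra~\cite{Che} and graded normal rulings~\cite{Fu,PC} are two of the basic non-classical invariants of Legendrian links. They meet in the augmentation variety, whose point counts over finite fields are recorded by the ruling polynomial~\cite{HR,NRSS}. Exact Lagrangian fillings give tori in this variety. Since the work of Shende--Treumann--Williams--Zaslow~\cite{STWZ}, cluster algebras have been a main tool for organizing these tori. Cluster structures are now known for positive braid closures~\cite{GSW}, links of grid plabic graphs~\cite{CW}, braid varieties~\cite{CGGLSS,GLSB} and $2$-bridge links~\cite{CSHW}. Each of these results starts from a family of links and reads off a quiver. We consider the inverse problem.

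\begin{question}\label{ques:cluster}
Which cluster varieties are augmentation varieties of Legendrian knots in $\R^3_{std}$?
\end{question}

Capovilla-Searle and Pan~\cite{CSP} solved the corresponding problem for ruling polynomials, by realizing every polynomial in $z^2$ with non-negative integer coefficients. The augmentation varieties in their examples are disjoint unions of tori, so no nontrivial cluster structure appears. They asked what happens for irreducible augmentation varieties, and suggested that the ruling polynomial might then constrain the cluster structure.

\begin{question}[\cite{CSP}, Sections 1.4 and 1.5]\label{ques:ruling}
Which ruling polynomials occur when the augmentation variety is irreducible? What do they say about its cluster structure?
\end{question}

\subsection{Realizing all quivers}
Let $Q$ be a quiver without loops or $2$-cycles on the vertices $1,\dots,m$, where $m\geq1$. Let $b_{ij}$ be the number of arrows $i\to j$ minus the number of arrows $j\to i$, and write $[b]_+=\max(b,0)$. The exchange relations with principal coefficients,
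\begin{equation}\label{eq:exchange}
x_ix_i'=y_i\prod_j x_j^{[b_{ji}]_+}+\prod_j x_j^{[-b_{ji}]_+},\qquad 1\leq i\leq m,
\end{equation}
cut out a subvariety $Z(Q)$ of $\C^m_x\times\C^m_{x'}\times(\C^*)^m_y$. We say that a simple graph $G$ on the same vertices \emph{contains} $Q$ if $\{i,j\}$ is an edge whenever $b_{ij}\neq0$. For such a graph, set
$$X(Q,G)=Z(Q)\setminus\bigcup_{\{i,j\}\in G}\{x_i=x_j=0\}.$$
This is a smooth irreducible variety of dimension $2m$. Outside codimension two it is the union of the initial cluster torus and its $m$ neighbors, and its ring of regular functions is the upper cluster algebra $\U(Q)$ with invertible principal coefficients. See Lemma~\ref{lem:cluster}. Our answer to Question~\ref{ques:cluster} is that there is no restriction on the quiver.

\begin{theorem}\label{thm:main}
Let $Q$ be a quiver without loops or $2$-cycles, and let $G$ be a graph containing $Q$. For every sufficiently large $h$ there is a Legendrian knot $\La_{Q,G}\subset\R^3_{std}$ with rotation number zero such that
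$$\A ug(\La_{Q,G})\cong X(Q,G)\times(\C^*)^{2h}.$$
\end{theorem}

The torus factor amounts to $2h$ isolated frozen variables $s_1,\dots,s_{2h}$. If $Q$ is acyclic and $G$ is its underlying graph, nothing is removed from $Z(Q)$.

\begin{corollary}\label{cor:acyclic}
For every acyclic quiver $Q$, the product of the affine cluster variety $\Spec\U(Q)$ with a torus is the augmentation variety of a Legendrian knot.
\end{corollary}

The cluster algebra can also be read directly from the dg-algebra. Write $\A^c(\La)$ for the graded commutative Legendrian contact dg-algebra over $\C[t^{\pm1}]$.

\begin{theorem}\label{thm:lch}
There is an isomorphism of algebras
$$H_0(\A^c(\La_{Q,G}))\cong\U(Q)[s_1^{\pm1},\dots,s_{2h}^{\pm1}].$$
\end{theorem}

Gross, Hacking and Keel~\cite[Section 6]{GHK}, extending an example of Speyer~\cite{Spe}, found quivers for which $\U(Q)$ is not finitely generated. This gives the following.

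\begin{corollary}\label{cor:nonfg}
There are Legendrian knots for which $H_0(\A^c(\La))$, and the ring of regular functions on $\A ug(\La)$, are not finitely generated algebras.
\end{corollary}

\subsection{Ruling polynomials of irreducible augmentation varieties}
Let $i_k(G)$ be the number of independent sets of size $k$ in $G$.

\begin{theorem}\label{thm:ruling}
Put $n=m+h$. Then $tb(\La_{Q,G})=2n-1$, and the graded ruling polynomial is
$$R_{\La_{Q,G}}(z)=\sum_{k\geq0}i_k(G)\,z^{2n-2k}.$$
\end{theorem}

Taking $Q$ without arrows allows $G$ to be arbitrary. Taking $G$ complete allows $Q$ to be arbitrary. These two choices address the two parts of Question~\ref{ques:ruling}.

\begin{corollary}\label{cor:independence}
The independence sequence of any graph is the sequence of nonzero coefficients of the ruling polynomial of a Legendrian knot with smooth irreducible augmentation variety.
\end{corollary}

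\begin{corollary}\label{cor:noconstraint}
Given finitely many quivers on $m$ vertices, there are Legendrian knots with smooth irreducible augmentation varieties of these cluster types that all have the same classical invariants and the same ruling polynomial $z^{2n}+mz^{2n-2}$.
\end{corollary}

The nonzero numbers $i_1(G),i_2(G),\dots$ can be put in any prescribed relative order by a suitable choice of $G$~\cite{AMSE}. So irreducibility implies neither unimodality nor the log-concavity proposed for positive braids in~\cite{SXY}. We do not prove a converse to Corollary~\ref{cor:independence}, and the first part of Question~\ref{ques:ruling} is therefore answered only in the direction of existence.

\begin{question}
If $\A ug(\La)$ is a smooth irreducible variety, do the nonzero coefficients of $R_\La(z)$ form the independence sequence of a graph?
\end{question}

\subsection{Fillings and cluster seeds}
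All of the above happens among fillable knots.

\begin{theorem}\label{thm:filling}
The knot $\La_{Q,G}$ has a decomposable embedded exact Lagrangian filling of genus $m+h$ with Maslov class zero.
\end{theorem}

For positive braid closures, Casals and Gao~\cite{CG} proved that every cluster seed is induced by a filling. This does not extend to all fillable knots.

\begin{corollary}\label{cor:seed}
There is a fillable Legendrian knot $\La$ such that the regular functions on $\A ug(\La)$ form a cluster algebra of type $A_1\times A_1$, and one of its four cluster tori is not the torus of any exact Lagrangian filling.
\end{corollary}

\subsection{Remarks on the construction}
We build a ribbon surface carrying one curve for each vertex of $Q$, with crossings prescribed by the arrows. We then encode the surface and the curves by a front in the plane. Each curve becomes a pair of parallel strands, and the map across this pair is the cluster variable $x_i$. Where two pairs cross, the condition on a sheaf is exactness of the Koszul complex of $(x_i,x_j)$. That one condition removes the locus $x_i=x_j=0$ and produces the monomials in~\eqref{eq:exchange}. This is why oriented cycles in $Q$ cause no difficulty.

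Several ingredients are due to others. The idea that microlocal sheaves along curves on a surface produce the cluster variety of their intersection quiver comes from Shende--Treumann--Williams~\cite{STW}, who work in a Weinstein manifold built from the curves. Our contribution is to obtain these varieties from knots in $\R^3_{std}$, with control of the entire moduli space. Working with cluster varieties up to codimension two follows~\cite{GHK}. The stratification of acyclic cluster varieties by independent sets is due to Lam--Speyer~\cite{LS}. It was matched with rulings for $2$-bridge links in~\cite{CSHW}; see also~\cite[Section 1.5]{CSP} and~\cite{GL}. Two pairs of strands cross in the same pattern in the crossed connect sum of~\cite{CSP}. The model for Theorem~\ref{thm:lch} is the case of positive braids~\cite{GSW}, where there are no generators of negative degree.

\subsection{Outline}
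Section~\ref{sec:background} collects what we need about augmentations, cluster varieties and sheaves. The knots $\La_{Q,G}$ are constructed in Section~\ref{sec:construction}. In Section~\ref{sec:aug} we compute their augmentation varieties and prove Theorems~\ref{thm:main} and~\ref{thm:ruling}. Section~\ref{sec:lch} contains the proofs of Theorems~\ref{thm:lch} and~\ref{thm:filling} and of Corollary~\ref{cor:seed}.

\section{Background}\label{sec:background}

\subsection{Fronts and ruling polynomials}
We read fronts from left to right and number the strands in a vertical slice from the top. The letter $\sigma_k$ denotes a crossing of strands $k$ and $k+1$. The letters $\ell_k$ and $r_k$ denote a left cusp creating these two strands and a right cusp joining them. A front is \emph{plat} if all its left cusps occur in one vertical slice at the far left, and all its right cusps in one slice at the far right. Any front becomes plat after its cusps are pulled outward by Reidemeister II moves.

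\begin{definition}
A front is \textbf{binary} if it is equipped with a Maslov potential taking only the values $0$ and $1$.
\end{definition}

At each cusp of a binary front the upper strand has potential $1$. Crossings have degree $-1$, $0$ or $1$. Pulling cusps outward keeps a front binary. For a knot we normalize the ruling polynomial as in~\cite{CSP}, by $R_\La(z)=z\sum_\rho z^{-\chi(\rho)}$. The sum is over graded normal rulings, and $\chi(\rho)$ is the number of ruling disks minus the number of switches.

\subsection{Augmentations}
Let $D$ be a front of a knot $\La$ with rotation number zero and one base point. Its dg-algebra is generated by $t^{\pm1}$, the crossings and the right cusps. Right cusps have degree $1$. The graded augmentations form an affine scheme $V(D)$, with one coordinate for $t$, one coordinate for each generator of degree $0$, and one equation $\e(\dd u)=0$ for each generator $u$ of degree $1$. Two augmentations are \emph{dg-homotopic} if $\e_1-\e_2=H\circ\dd$ for an $(\e_1,\e_2)$-derivation $H$ of degree $1$. We write $LCH^\e_*$ for linearized homology.

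\begin{definition}\label{defn:aug}
The \textbf{augmentation variety} $\A ug(\La)$ is the quotient of $V(D)(\C)$ by dg-homotopy. We write $\A ug(\La)\cong Y$, for a variety $Y$, if for some front $D$ of $\La$ there is a morphism $\pi\colon V(D)\to Y$ that has Zariski local sections and whose fibers are the dg-homotopy classes.
\end{definition}

The local sections ensure that $Y$ carries the quotient topology, both Zariski and Euclidean, and that its regular functions are the homotopy invariant ones.

\subsection{Cluster varieties}
The equations~\eqref{eq:exchange} define $X(Q,G)$ over $\Z$. For an independent set $I$ of $G$, let $X_I\subset Z(Q)$ be the open set where $x_j$ is invertible for all $j\notin I$. These sets cover $X(Q,G)$, and $X_I\cap X_{I'}=X_{I\cap I'}$. On $X_I$ we can eliminate $x_j'$ for $j\notin I$. For $i\in I$ all neighbors of $i$ lie outside $I$, so we can replace $x'_i$ by $w_i=x_i'\prod_jx_j^{-[-b_{ji}]_+}$. Thus a point of $X_I$ over a commutative ring $R$ consists of
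\begin{equation}\label{eq:chart}
\begin{gathered}
y_1,\dots,y_m\in R^\times,\qquad x_j\in R^\times\ (j\notin I),\qquad x_i,w_i\in R\ (i\in I),\\
\text{subject to}\qquad x_iw_i=1+y_i\prod_jx_j^{b_{ji}}\quad(i\in I).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:cluster}
The variety $X(Q,G)$ is smooth and irreducible of dimension $2m$, and its ring of regular functions is $\U(Q)$. If $Q$ is acyclic and $G$ is its underlying graph, then $X(Q,G)=Z(Q)=\Spec\U(Q)$.
\end{lemma}

\begin{proof}
Solving~\eqref{eq:chart} for $y_i$, $i\in I$, identifies $X_I$ with the product of a torus and $|I|$ copies of $\{xw\neq1\}\subset\C^2$. Every $X_I$ contains the torus $X_\emptyset$, so the first claim follows. The locus where two of the $x_i$ vanish has codimension at least two. Hence
$$\cO(X(Q,G))=\bigcap_i\cO(X_{\{i\}})=\bigcap_i\C[y_1^{\pm1},\dots,y_m^{\pm1}][x_i,\,x_i',\,x_j^{\pm1}\ (j\neq i)].$$
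This intersection is the upper bound of the initial seed~\cite[Lemma 4.1]{BFZ}. It equals the upper cluster algebra because the extended exchange matrix has full rank~\cite[Corollary 1.9]{BFZ}.

Let $Q$ be acyclic, and consider at a point of $Z(Q)$ the full subquiver on $\{i: x_i=0\}$. If it has an arrow, it has a sink $i$ that is not isolated. Exactly one term on the right of~\eqref{eq:exchange} then vanishes, while the left side is zero. This is impossible, so $X(Q,G)=Z(Q)$, which is affine.
\end{proof}

\subsection{Sheaves on binary fronts}
We compute with sheaves, which on a binary front are diagrams of modules. In what follows $R$ is a commutative ring, modules are finitely generated and projective, and a \emph{line} is a module of rank one.

\begin{definition}\label{defn:sheaf}
An \textbf{$R$-sheaf} on a binary front assigns a local system of modules to each region of the complement, zero on the unbounded region, and to each arc a map from the region below it to the region above it. We require the following.
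\begin{enumerate}
\item Across an arc of potential $0$ the map is injective and its cokernel is a line. Across an arc of potential $1$ it is surjective and its kernel is a line.
\item At a cusp, the composite of the two maps is the identity.
\item At a crossing, with modules $S,W,E,N$ to the south, west, east and north, the square commutes and is \textbf{exact}: the associated complex $0\to S\to W\oplus E\to N\to0$ is exact.
\end{enumerate}
\end{definition}

The same definition applies to tangles, and sheaves glue along vertical slices. Two exact squares with a common side compose to an exact square. Parallel maps in an exact square have canonically isomorphic kernels and cokernels.

\begin{definition}\label{defn:strip}
A \textbf{strip} is a pair of adjacent parallel strands, the upper of potential $1$ and the lower of potential $0$, such that a strand crossing one of them immediately crosses the other. Along a vertical segment through a strip, a sheaf gives a \textbf{cross-section}
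$$A\xrightarrow{\ \iota\ }P\xrightarrow{\ p\ }N.$$
The strip is \textbf{invertible} if $p\iota$ is an isomorphism.
\end{definition}

\begin{lemma}\label{lem:strip}
A strip that is invertible at one place is invertible along its whole length. Sheaves for which a given strip is invertible are equivalent to pairs consisting of a line $K$ and a sheaf on the diagram with that strip erased. The equivalence is compatible with restriction to vertical slices.
\end{lemma}

\begin{proof}
When a strand crosses the strip, the maps $p\iota$ on its two sides are parallel in an exact square. This gives the first claim. If $p\iota$ is invertible then $P=\iota A\oplus K$ with $K=\ker p$. The map across a transverse strand respects this decomposition and, by exactness, is an isomorphism on $K$. Splitting off $K$ and identifying $A$, $\iota A$ and $N$ leaves a sheaf on the erased diagram. Adding $K$ back inside the strip is the inverse construction.
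\end{proof}

A strip ending in a cusp is invertible. By Lemma~\ref{lem:strip}, passing to plat position therefore does not change the groupoid of $R$-sheaves.

We next recall how augmentations give sheaves; see~\cite[Section 5]{HR} and~\cite[Sections 6--7]{NRSSZ}. Let $D$ be a binary plat front of a knot, with its base point at a right cusp. In each slice let $C_1$ and $C_0$ be the free modules on the strands of potential $1$ and $0$. At the left end, the cusps define an isomorphism $d\colon C_1\to C_0$. Assign a scalar $c\in R$ to each crossing of degree $0$, and move to the right. Just before such a crossing, replace the upper generator $e$ by $e\pm ce'$, where $e'$ is the lower generator. Generators follow their strands through crossings. The scalars and $t\in R^\times$ define a point of $V(D)$ exactly when:
\begin{itemize}
\item whenever a strand of potential $1$ passes from above to below a strand of potential $0$, the entry of $d$ between them is zero;
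\item the entry of $d$ at each right cusp is $\pm1$, except at the base point, where it is $\pm t^{\pm1}$.
\end{itemize}
The signs are fixed by orientation conventions and will play no role. The sheaf $\cF_\e$ assigns to a point the cokernel of $d$ restricted to the generators below that point. At the right end $d$ is triangular with the cusp entries on the diagonal, and $\det d=\pm1$ throughout. Hence
\begin{equation}\label{eq:t}
t\ \text{is constant on the scheme}\ V(D).
\end{equation}

\begin{theorem}[\cite{STZ,NRSSZ,NRSS}]\label{thm:known}
Let $D$ be a binary plat front of a knot $\La$, and let $k$ be a field.
\begin{enumerate}
\item The map $\e\mapsto\cF_\e$ is a bijection from dg-homotopy classes of augmentations to $k$ to isomorphism classes of $k$-sheaves.
\item $\End(\cF_\e)\cong LCH_1^\e$ as vector spaces.
\item For $k=\F_q$ and $z=q^{1/2}-q^{-1/2}$, summing over isomorphism classes gives
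$$\sum_{\cF}\frac1{|\Aut(\cF)|}=q^{tb(\La)/2}z^{-1}R_\La(z).$$
\end{enumerate}
\end{theorem}

To match these statements with the references, note that on a binary front the objects of microlocal rank one are concentrated in degree zero, and are the diagrams of Definition~\ref{defn:sheaf}~\cite[Sections 3 and 5]{STZ}. Parts (1) and (2) combine the main theorem of~\cite{NRSSZ} with its Section 5. Part (3) is the homotopy cardinality formula of~\cite{NRSS}, in which the negative Ext groups vanish.

Fix a region where sheaves have rank one. A sheaf is \emph{based} if a generator of its line in that region has been chosen.

\begin{proposition}\label{prop:criterion}
Let $\La$ be a knot with a binary front, and let $Y$ be a variety. Suppose that for $\C$-algebras $R$ there is a natural bijection between $Y(R)$ and the isomorphism classes of based $R$-sheaves. Then $\A ug(\La)\cong Y$.
\end{proposition}

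\begin{proof}
We may take the front $D$ to be plat. Scalars act as automorphisms, so the class of a based sheaf does not depend on the chosen generator. The tautological sheaf over $V(D)$, based locally, thus defines a morphism $\pi\colon V(D)\to Y$. Its fibers are the dg-homotopy classes by Theorem~\ref{thm:known}(1). To obtain local sections it suffices to show that any $R$-sheaf $\cF$ has the form $\cF_\e$ locally on $\Spec R$.

We construct presentations of $\cF$ from left to right. A strand of potential $0$ carries a vector in the module above it that generates the cokernel. A strand of potential $1$ carries a relation among the lower vectors that generates the kernel. At the left end we choose these from the cusps, which is possible locally on $\Spec R$.

At a crossing of equal potentials, exactness makes the two intermediate subquotients complementary lines in a module of rank two. So a unique replacement $e\mapsto e\pm ce'$ adapts the presentation to the right side. If a strand of potential $1$ descends past one of potential $0$, exactness says that its relation does not involve the vector on that strand, which is the required vanishing. If a strand of potential $0$ descends past one of potential $1$, we lift its vector along the surjection $E\to N$.

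At the right end the cusp entries are units, by Definition~\ref{defn:sheaf}(2). Since $\La$ is connected, rescaling the choices at the left cusps gives all but one of them their prescribed values. The remaining one defines $t$.
\end{proof}

\section{Realization of quivers}\label{sec:construction}

The front of $\La_{Q,G}$ is assembled from a few standard tangles, which we describe first.

\begin{definition}
A \textbf{wire with $k$ strips} is a block of $2k+2$ consecutive parallel strands: a top strand of potential $1$, then $k$ strips, then a bottom strand of potential $0$. The top and bottom strands are its \textbf{outer strands}. A wire without strips is \textbf{plain}.
\end{definition}

Between the tangles below, every slice will be a stack of wires. A sheaf vanishes between the wires. On a wire with $k$ strips it has a cross-section, read upward,
$$A_0\hookrightarrow P_1\twoheadrightarrow A_1\hookrightarrow\cdots\twoheadrightarrow A_k,$$
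where each $A_i$ is a line and each $P_i$ has rank two. We call $A_0$ the bottom line and $A_k$ the top line.

\begin{definition}\label{defn:tangles}
In the following words, strands are numbered from the top of the highest wire involved.
\begin{enumerate}
\item A \textbf{swap} is the positive permutation braid that interchanges two adjacent wires.
\item Given two adjacent wires, the upper one with $u$ strands, their \textbf{join} is
$$J=(\sigma_u\sigma_{u-1}\cdots\sigma_1)(\sigma_1\sigma_2\cdots\sigma_{u-1}).$$
The top strand of the lower wire rises through the upper wire, then descends to just above that wire's bottom strand. The result is a single wire with a new strip in positions $u,u+1$.
\item The \textbf{unjoin} $\bar J$ is the reversed word. It separates a wire into two along the strip in positions $u,u+1$.
\item A \textbf{merge} is the tangle $Jr_u$. A \textbf{split} is the tangle $\ell_u\bar J$.
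\item The \textbf{exchange} on a wire with two strips is $\sigma_3\sigma_2\sigma_4\sigma_3$. The lower strip rises and the upper strip descends.
\end{enumerate}
\end{definition}

All of these tangles are binary. We use two combinations of them.

\begin{definition}\label{defn:blocks}
A \textbf{connector} on two adjacent wires is the tangle $Jr_u\ell_u\bar J$. Suppose that two wires carry one strip each, labeled $j$ and $i$. The \textbf{arrow block} $j\to i$ uses swaps to place the wire of $j$ directly above the wire of $i$, and then merges, exchanges and splits:
$$J\,r_4\,\sigma_3\sigma_2\sigma_4\sigma_3\,\ell_4\,\bar J.$$
\end{definition}

Labels follow strips through exchanges. Given $Q$ and $G$, build a front in four steps.
\begin{enumerate}
\item[(A)] Start a plain wire at a left cusp, and split it repeatedly into $2m+1$ plain wires. Set one aside as the \emph{spare wire}.
\item[(B)] Join the others in pairs. Label the resulting strips $1,\dots,m$.
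\item[(C)] Insert one arrow block for each arrow of $Q$. For each edge $\{i,j\}$ of $G$ with $b_{ij}=0$, insert one block $i\to j$ and one block $j\to i$. The order is arbitrary.
\item[(D)] Unjoin along each of the $m$ strips, and end each plain wire at a right cusp.
\end{enumerate}
Strips $i$ and $j$ meet in an exchange if and only if $\{i,j\}$ is an edge of $G$.

\begin{lemma}\label{lem:knot}
Inserting connectors and swaps turns this front into the front of a knot. The total number $M$ of merges can be taken to be any sufficiently large integer of a certain parity.
\end{lemma}

\begin{proof}
Parity of the potential orients the link. A connector reconnects two oppositely oriented outer strands by a cap and a cup, and lets all other strands pass through. It therefore lowers the number of components by one if these two strands lie on different components, and raises it by one otherwise.

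Both strands of the spare wire lie on one component. Every other component contains an outer strand in some slice between blocks after step (A). Indeed, no step or block contains a closed component, and the strands of a labeled strip become outer strands when followed back through its join. Choose such a slice. Swap the spare wire next to that outer strand, insert a connector, and swap it back. This lowers the number of components, and the strands of the spare wire still lie on one component. Repeating gives a knot.

Before doing this, we may insert $e$ extra connectors on the first pair of plain wires in (B). Increasing $e$ by one changes the number of components by $\pm1$. It thus increases the final value of $M$ by $0$ or $2$. Since $M\geq e$, the last claim follows.
\end{proof}

We let $\La_{Q,G}$ be any knot obtained in this way. It has a Maslov potential, so its rotation number is zero. We will see that $M$ is even, and then $h=M/2$.

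\section{The augmentation varieties of $\La_{Q,G}$}\label{sec:aug}

We determine how a sheaf extends from left to right across swaps, joins and exchanges. Proposition~\ref{prop:moduli} assembles these computations, and Theorems~\ref{thm:main} and~\ref{thm:ruling} follow. An extension is called \emph{unique} if it is unique up to a unique isomorphism that is the identity on the given slice.

\begin{lemma}\label{lem:swap}
A sheaf extends uniquely across a swap, and the cross-section of each wire is unchanged.
\end{lemma}

\begin{proof}
Let $E_{a,b}$ be the module in the region above $a$ strands of one wire and $b$ strands of the other. The four corners of this grid are zero. Exactness of the rectangle from $(0,0)$ to $(a,b)$ gives $E_{a,0}\oplus E_{0,b}\cong E_{a,b}$. So the sheaf is canonically the direct sum of two sheaves, one constant along each wire. Conversely, any such direct sum is a sheaf.
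\end{proof}

\begin{definition}
A \textbf{splitting} of a cross-section $A\xrightarrow{\iota}P\xrightarrow{p}N$ is a map $\tau\colon N\to P$ such that $p\tau=\mathrm{id}$ and $P=\iota A\oplus\tau N$.
\end{definition}

\begin{lemma}\label{lem:join}
Let $A$ be the top line of a wire, and $N$ the bottom line of the wire directly above it.
\begin{enumerate}
\item Extensions across their join correspond to arbitrary maps $x\colon A\to N$. The old cross-sections are unchanged, and the new strip has cross-section
\begin{equation}\label{eq:standard}
A\to A\oplus N\to N,\qquad a\mapsto(a,0),\qquad(a,\nu)\mapsto xa+\nu.
\end{equation}
\item Extensions across an unjoin correspond to splittings of the strip being removed.
\item Extensions across a merge correspond to isomorphisms $A\to N$, along which the two cross-sections are concatenated.
\item The extension across a split is unique. It cuts the cross-section at one of its lines.
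\end{enumerate}
None of these extensions has a nontrivial automorphism fixing the left slice.
\end{lemma}

\begin{proof}
Let $0=U_0,\ N=U_1,\ U_2,\dots,U_u=0$ be the modules of the upper wire, read upward. The moving strand forms an arch. Let $A=E_0,E_1,\dots,E_u$ be the modules under the arch. Its left half gives surjections $E_k\to U_k$. By exactness each has kernel the isomorphic image of $A$, and in particular $E_u=A$. The map $E_k\to E_u\oplus U_k$ is therefore an isomorphism. So canonically $E_k=A\oplus U_k$, with the evident upward maps.

The right half of the arch gives surjections $E_k\to U_k'$ for $1\leq k\leq u$. Exactness means that their kernels $K_k$ are carried isomorphically to one another. Since $K_u=E_u=A$, the only datum is a line $K_1\subset A\oplus N$ projecting isomorphically to $A$. Thus $K_1=\{(a,-xa)\}$ for a unique $x$, and every $x$ occurs. The composites $U_k\to E_k\to U'_k$ are isomorphisms. This proves (1).

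Read from the right, (1) says that a sheaf on the join consists of its right slice and an identification of the new strip with~\eqref{eq:standard} that is the identity on $A$ and $N$. Such an identification is a splitting. Reflecting gives (2). The right cusp in a merge requires $x$ to be invertible and identifies $A$ with $N$, which is (3).

The left cusp in a split creates a strip $A\to A\oplus K\to A$ with a new line $K$, by Lemma~\ref{lem:strip}. A splitting of it is the graph of an isomorphism $A\to K$. A line together with an isomorphism from $A$ is unique up to unique isomorphism, so (4) follows.
\end{proof}

We now introduce coordinates. A \emph{framing} of a wire is a choice of generator for each line $A_i$, and for the line $P/\iota A$ of each strip. Consider a framed strip $A\to P\to N$ with generators $a\in A$, $\nu\in N$ and $c\in P/\iota A$. Its \emph{scalar} $x\in R$, and the \emph{phase} $\varphi(\tau)\in R^\times$ of a splitting, are defined by
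$$p\iota(a)=x\nu,\qquad\tau(\nu)\equiv\varphi(\tau)\,c\pmod{\iota A}.$$
Multiplying all generators of a wire by the same unit changes neither.

\begin{lemma}\label{lem:phase}
Consider a framed strip with scalar $x$.
\begin{enumerate}
\item If $x$ is a unit, the phase is a bijection from the set of splittings to $R^\times$.
\item Given one splitting $\tau_0$, the splittings $\tau$ correspond to the elements $w\in R$ with $1-xw\in R^\times$, and $\varphi(\tau)=(1-xw)\varphi(\tau_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $P=\iota A\oplus\ker p$. A section of $p$ has the form $\nu\mapsto x^{-1}\iota(a)+\kappa$ with $\kappa\in\ker p\cong P/\iota A$, and it is a splitting exactly when $\kappa$ is a generator. In (2), the vectors $\iota(a)$ and $\tau_0(\nu)$ form a basis of $P$. The sections of $p$ are then $\nu\mapsto w\,\iota(a)+(1-xw)\tau_0(\nu)$, and the claim follows.
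\end{proof}

The quiver enters through the next lemma.

\begin{lemma}\label{lem:exchange}
Consider an exchange on a framed wire, in which strip $i$ rises and strip $j$ descends. Let $x_i$ and $x_j$ be their scalars on the left.
\begin{enumerate}
\item If the sheaf extends across the exchange, then $x_i$ and $x_j$ generate the unit ideal. The right slice has a canonical framing in which both strips keep their scalars.
\item If $x_i$ or $x_j$ is a unit, the sheaf extends uniquely.
\item If $x_j$ is a unit, splittings of strip $i$ are carried canonically across the exchange, and their phases are divided by $x_j$. If $x_i$ is a unit, the same holds for strip $j$, with phases multiplied by $x_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_0,A_1,A_2$ be the lines on the left and $A_0,A_1',A_2$ those on the right. The four crossings compose to an exact square
$$0\to A_0\to A_1\oplus A_1'\to A_2\to0.$$
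Taking determinants shows that $A_1'$ is free. With any generator for it, write the two maps as $(x_i,\alpha)$ and $(x_j,-\beta)$. The first is a split injection, so $(\alpha,-x_i)$ is also a cokernel for it. Hence $(x_j,\beta)=\lambda(\alpha,x_i)$ for a unit $\lambda$. Rescaling, we find a unique generator of $A_1'$ for which $\alpha=x_j$ and $\beta=x_i$. The sequence is then the Koszul complex of $(x_i,x_j)$, and its exactness shows that they generate the unit ideal. The generators of the lines $P/\iota A$ are carried along the lower strands of the strips by the exact squares. This proves (1).

For (2), apply Lemma~\ref{lem:strip} to the invertible strip. Erasing it leaves a tangle without crossings.

For (3), suppose that $x_j$ is a unit. The upward maps through strip $j$ give an isomorphism from the left cross-section of strip $i$ to its right cross-section. It preserves the generator $c$, and it is multiplication by $x_j$ from $A_1$ to $A_2$. So the transported splitting has its phase divided by $x_j$. If $x_i$ is a unit, the upward maps through strip $i$ go from the right cross-section of strip $j$ to its left one. They are multiplication by $x_i$ from $A_1'$ to $A_2$, so the phase is multiplied by $x_i$.
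\end{proof}

We base sheaves on $\La_{Q,G}$ in the region inside the first left cusp.

\begin{proposition}\label{prop:moduli}
For every commutative ring $R$, based $R$-sheaves on $\La_{Q,G}$ have no nontrivial automorphisms. Their isomorphism classes are in natural bijection with $X(Q,G)(R)\times(R^\times)^M$.
\end{proposition}

\begin{proof}
We first attach coordinates to a based sheaf, by framing its wires from left to right. The base frames the first wire. Framings pass through swaps, splits and unjoins by Lemmas~\ref{lem:swap} and~\ref{lem:join}, and through exchanges by Lemma~\ref{lem:exchange}(1). The remaining choices and the coordinates are as follows.
\begin{itemize}
\item The join creating strip $i$ gives its scalar $x_i\in R$. It also gives the splitting $\tau_i^0(\nu)=(0,\nu)$ of~\eqref{eq:standard}. We frame the strip so that this splitting has phase $1$.
\item At the $k$th merge, the isomorphism $A\to N$ is a unit $s_k$. We multiply all generators of the upper wire by $s_k$, so that the two framings agree on the common line.
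\item The unjoin ending strip $i$ gives a splitting $\tau_i$. We set $y_i=-\varphi(\tau_i)\in R^\times$.
\end{itemize}
The scalar of strip $i$ equals $x_i$ along its whole length. By Lemma~\ref{lem:exchange}(1), $x_i$ and $x_j$ generate the unit ideal for each edge $\{i,j\}$ of $G$. So $\Spec R$ is covered by the open sets on which all $x_j$ with $j\notin I$ are units, as $I$ runs over the independent sets.

Fix $I$, and let us classify the based sheaves for which these $x_j$ are units. At every exchange at least one of the two strips is invertible. By Lemmas~\ref{lem:swap}, \ref{lem:join} and~\ref{lem:exchange}(2), the part of the sheaf before step (D) is therefore freely and uniquely specified by the $x_i$ and the $s_k$. Completing it amounts to choosing the splittings $\tau_1,\dots,\tau_m$, since the final cusps impose no condition. No automorphisms arise at any stage.

For $j\notin I$, Lemma~\ref{lem:phase}(1) says that choosing $\tau_j$ is the same as choosing the unit $y_j$. For $i\in I$, every strip meeting strip $i$ in an exchange is invertible. So Lemma~\ref{lem:exchange}(3) carries $\tau_i^0$ to the end of the strip. Each block $j\to i$ divides its phase by $x_j$, and each block $i\to j$ multiplies it by $x_j$. It arrives with phase $\prod_jx_j^{-b_{ji}}$. By Lemma~\ref{lem:phase}(2), choosing $\tau_i$ is then the same as choosing $w_i\in R$ and $y_i\in R^\times$ with
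$$-y_i=(1-x_iw_i)\prod_jx_j^{-b_{ji}}.$$
This is the relation in~\eqref{eq:chart}. Thus these sheaves are classified by $X_I(R)\times(R^\times)^M$.

The definitions of $x_i$, $y_i$ and $s_k$ do not involve $I$, and the definition of $w_i$ is the same for all $I$ containing $i$. So the bijections agree on overlaps. Based sheaves and their isomorphisms glue over Zariski covers, as do points of a scheme, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:ruling}]
Propositions~\ref{prop:criterion} and~\ref{prop:moduli} give $\A ug(\La_{Q,G})\cong X(Q,G)\times(\C^*)^M$.

Put $n=m+M/2$, and count points over $\F_q$ according to the set $I=\{i:x_i=0\}$. In~\eqref{eq:chart}, an index $i\in I$ contributes a free variable $w_i$, with $y_i$ determined. Every other index contributes two units. With $z=q^{1/2}-q^{-1/2}$, the total is
$$\sum_Iq^{|I|}(q-1)^{2n-2|I|}=q^n\sum_ki_k(G)z^{2n-2k}.$$
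Every sheaf has automorphism group $\F_q^\times$ by Proposition~\ref{prop:moduli}. By Theorem~\ref{thm:known}(3), the same total equals $q^{(tb+1)/2}R_{\La_{Q,G}}(z)$. The two expressions agree for all prime powers, hence as Laurent polynomials in $q^{1/2}$. The substitution $q^{1/2}\mapsto-q^{-1/2}$ fixes $z$, so the two powers of $q$ must coincide. This gives $tb+1=2n$ and the stated ruling polynomial.

A knot with rotation number zero has odd $tb$, so $M$ is even. By Lemma~\ref{lem:knot}, $h=M/2$ takes all sufficiently large values.
\end{proof}

Corollaries~\ref{cor:acyclic}, \ref{cor:independence} and~\ref{cor:noconstraint} now follow from Lemma~\ref{lem:cluster}. In the last one we use the complete graph and the same $h$ for all the given quivers.

\section{Legendrian contact homology and Lagrangian fillings}\label{sec:lch}

The dg-algebra of $\La=\La_{Q,G}$ has generators of degree $-1$, so its degree zero homology is not simply the coordinate ring of $V(D)$. We show that it consists of the functions that are constant on dg-homotopy classes.

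\begin{proof}[Proof of Theorem~\ref{thm:lch}]
Take a binary plat front $D$ of $\La$. Write $V=V(D)$ and $Y=X(Q,G)\times(\C^*)^{2h}$, and let $\pi\colon V\to Y$ be the morphism of Proposition~\ref{prop:criterion}. All generators have degree $-1$, $0$ or $1$. Let $a_{-1},a_0,a_1$ be their numbers, and call those of degree $1$ and $-1$ by the names $u_k$ and $v_k$. By Theorem~\ref{thm:ruling},
$$a_0-a_1-a_{-1}=tb(\La)=\dim Y-1.$$

\emph{Linearized homology.} Let $\e\in V(\C)$. The group $\Aut(\cF_\e)=\C^*$ is Zariski open in $\End(\cF_\e)$, so $\dim LCH_1^\e=1$ by Theorem~\ref{thm:known}(2). Sabloff duality~\cite{Sab,EES} states that $\dim LCH^\e_1=\dim LCH^\e_{-1}+1$ for a knot. Hence $LCH_{-1}^\e=0$.

\emph{Smoothness of $V$.} Let $f_k$ be the part of $\dd u_k$ involving only $t$ and the generators of degree $0$. These are the $a_1$ equations of $V$, in $a_0+1$ variables. Their Jacobian with respect to the generators of degree $0$ is the linearized differential, which has rank $a_1-1$. By~\eqref{eq:t}, every tangent space of $V$ has dimension $a_0+1-a_1$. So $V$ is smooth of dimension $\dim Y+a_{-1}$, and the $f_k$ form a regular sequence at each of its points.

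\emph{Removing the generators of degree $1$.} Filter $\A^c(\La)$ by the number of factors $v_k$. This filtration is finite, since the $v_k$ are odd. For degree reasons the differential does not lower this number, and the part that preserves it is the Koszul differential $u_k\mapsto f_k$. It follows that the quotient map by the dg-ideal generated by the $u_k$,
$$\A^c(\La)\longrightarrow\cO(V)\otimes\textstyle\bigwedge(v_1,\dots,v_{a_{-1}}),$$
is a quasi-isomorphism. In the quotient, $\dd g=\sum_k\xi_k(g)v_k$ for $g\in\cO(V)$, where the $\xi_k$ are vector fields on $V$. Therefore
$$H_0(\A^c(\La))=\{g\in\cO(V):\xi_k(g)=0\text{ for all }k\}.$$
The vanishing of $LCH^\e_{-1}$ says that the $\xi_k$ are linearly independent at every point.

\emph{Invariant functions.} Given $\e$ and $\eta\in\C^{a_{-1}}$, there is a unique augmentation $\e_\eta$ with $\e_\eta-\e=H\circ\dd$ and $H(v_k)=\eta_k$; see~\cite{NRSS}. It is found by induction on the length of Reeb chords, so it depends polynomially on $\eta$. Its derivative at $\eta=0$ is $\eta\mapsto\sum_k\eta_k\xi_k(\e)$. Hence the $\xi_k$ kill $\pi^*\cO(Y)$, and every fiber of $\pi$ is irreducible of dimension at most $a_{-1}$. By the dimension of $V$, every component of $V$ dominates $Y$.

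By generic smoothness, over a dense open subset of $Y$ the fibers are smooth of dimension $a_{-1}$. There the $\xi_k$ span their tangent spaces. A function $g$ killed by all $\xi_k$ is thus constant on these fibers. If $\zeta$ is a local section of $\pi$, then $g=g\circ\zeta\circ\pi$ on a dense subset of the preimage of its domain, and so on all of it. The functions $g\circ\zeta$ glue to a regular function on $Y$. We conclude that $H_0(\A^c(\La))=\pi^*\cO(Y)$, and Lemma~\ref{lem:cluster} completes the proof.
\end{proof}

Corollary~\ref{cor:nonfg} follows, since $\U(Q)$ is a quotient of $\U(Q)[s_1^{\pm1},\dots,s_{2h}^{\pm1}]$.

We turn to fillings. A \emph{pinch} replaces a short piece of a strip by a right cusp followed by a left cusp. There is an exact Lagrangian saddle cobordism, compatible with the Maslov potentials, from the pinched link to the original one. Concatenating such saddles with Legendrian isotopies and the disk fillings of standard unknots gives an embedded exact filling~\cite{EHK}.

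\begin{proof}[Proof of Theorem~\ref{thm:filling}]
Pinch each labeled strip immediately after the join that creates it. Push the new left cusp along the strip, by Reidemeister II moves, until it reaches the unjoin in step (D). The joins of step (B) have become merges, the unjoins of step (D) have become splits, and the exchanges have disappeared. All wires are now plain.

A plain wire is itself a strip. Pinch once each wire that runs from a merge or split to another merge or split. Then retract all cusps at the ends of wires, which removes the swaps. What remains is a collection of fronts in disjoint boxes, one for each merge or split. Each of them is
$$\ell_1\,\ell_1\,\sigma_2\sigma_1\sigma_1\,r_2\,r_1$$
or its reflection. A Reidemeister II move replaces $\ell_1\sigma_2\sigma_1$ by $\ell_2$, and a Reidemeister I move then deletes $\ell_2\sigma_1r_2$. So each front is a standard unknot, and $\La_{Q,G}$ has a decomposable filling with Maslov class zero. Its genus $g$ satisfies $2g-1=tb$ by~\cite{Cha}, so $g=m+h$.
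\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:seed}]
Let $Q$ have two vertices and no arrows, and let $G$ be a single edge. The regular functions on $\A ug(\La_{Q,G})$ form the coordinate ring of
$$\{x_1x_1'=1+y_1,\ x_2x_2'=1+y_2\}\times(\C^*)^{2h},$$
which is a cluster algebra of type $A_1\times A_1$. The augmentation variety is the complement of $\{x_1=x_2=0\}$ in this variety. The cluster torus $\{x_1'x_2'\neq0\}$ meets the removed locus, at the points where $y_1=y_2=-1$. On the other hand, every rank one local system on a graded filling induces an augmentation, so the torus of a filling lies entirely in $\A ug(\La_{Q,G})$. The two tori cannot coincide.
\end{proof}

\end{document}
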